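\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title[Binary matroids with no geometry minor]{On the Densest Binary Matroids with No Projective or Affine Geometry Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest simple binary matroids of each sufficiently large rank that have no minor isomorphic to a given projective or affine geometry. The extremal function was previously known only subject to a structural hypothesis of Geelen, Gerards, and Whittle, which we do not assume.
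\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology is that of Oxley \cite{o11}, and $|M|$ is the number of elements of $M$. The matroid $G_t(n)$ is the largest simple rank-$n$ binary matroid represented by the incidence matrix of a graph with $t$ arbitrary rows appended. The matroid $H_t(m)$ is built in the same way from a single-element projection of $M(K_m)$. Both are defined precisely in Section \ref{sec:prelim}. Our first result gives the extremal function for binary geometry minors.

\begin{theorem}\label{thm:geometry}
Let $t\geq0$, and let $N$ be $\PG(t+2,2)$ or $\AG(t+3,2)$. For all sufficiently large $n$, every simple rank-$n$ binary matroid $M$ with no $N$-minor satisfies
\[|M|\leq 2^t\binom{n-t+1}{2}+2^t-1,\]
with equality if and only if $M\cong G_t(n)$.
\end{theorem}

In particular, the extremal function for binary matroids with no $\PG(3,2)$-minor is eventually $n^2-n+1$. Some condition on $n$ is needed, as $\PG(3,2)\backslash e$ shows. Both geometries in Theorem \ref{thm:geometry} are minors of $H_t(6)$, and we prove the following stronger statement.

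\begin{theorem}\label{thm:unavoidable}
Let $t\geq0$ and $m\geq5$. The conclusion of Theorem \ref{thm:geometry} holds with $N=H_t(m)$.
\end{theorem}

This in turn comes from a characterization of $G_t(n)$ in which neither the size nor the connectivity of the matroid is mentioned.

\begin{theorem}\label{thm:triangles}
Let $t\geq0$ and $m\geq5$, and let $n$ be sufficiently large. Let $M$ be a simple rank-$n$ binary matroid with no $H_t(m)$-minor. If every element of $M$ is in at least $2^t(n-t)-1$ triangles, then $M\cong G_t(n)$.
\end{theorem}

Theorem \ref{thm:unavoidable} shows that there is a gap above each of these extremal functions.

\begin{corollary}
Let $t\geq0$, let $\mathcal M$ be a minor-closed class of binary matroids, and let $h(n)$ be the largest size of a simple member of $\mathcal M$ of rank at most $n$. Either $h(n)\leq2^t\binom{n-t+1}{2}+2^t-1$ for all sufficiently large $n$, or $h(n)\geq2^t\binom{n-t+2}{2}-2^{t+1}-1$ for all $n\geq t+3$.
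\end{corollary}

\begin{proof}
If $\mathcal M$ omits some $H_t(m)$, then Theorem \ref{thm:unavoidable} gives the first outcome. Otherwise $\mathcal M$ contains $H_t(n-t+2)$, which has rank $n$ and the stated size.
\end{proof}

For $t=0$, the bound for $\PG(2,2)$ goes back to Heller \cite{h57}, the bound for $\AG(3,2)$ is due to Kung, Mayhew, Pivotto, and Royle \cite{kmpr14}, and the bound in Theorem \ref{thm:unavoidable} is due to Geelen and Nelson \cite{gn15}. For $t\geq1$, the Growth Rate Theorem \cite{gkw09} gives an upper bound of order $n^2$. The closest earlier work is that of Nelson and Walsh \cite{nw}. They obtained the inequality in Theorem \ref{thm:geometry}, and its analogues over all prime fields, subject to the frame template hypothesis of Geelen, Gerards, and Whittle \cite{ggw15} (see \cite{gvz18} for its corrected form). To our knowledge, no proof of that hypothesis has been published, and Walsh \cite{w26} recently described the case of $\PG(3,\F)$ as a significant open problem. We settle the binary case in large rank. We do not treat odd primes, and we make no estimate of how large $n$ must be.

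Our method starts from the idea with which Clark, Grace, Oxley, and Van Zwam \cite{cgovz} described the highly connected dyadic matroids. One views the matroid as a clique with some extra columns, normalized so that the rows sum to zero, and shows that each unwanted pattern of extra columns can be contracted to the excluded minor. In \cite{cgovz}, the template hypothesis supplies the clique. Here we use the column analysis twice. First, it shows that almost every contraction removes at most $2^t$ triangles from almost every element. This lets us contract down to a spanning clique while preserving the hypothesis of Theorem \ref{thm:triangles}, and then we apply the analysis again. The strategy of reducing to a spanning clique while keeping track of elements on many lines is from \cite{gn15,gnw24}, and a qualitative description of matroids with a spanning clique appears in \cite{gn17}.

Section \ref{sec:prelim} fixes notation and states the two published theorems that we use. Section \ref{sec:cliques} contains the column analysis. In Section \ref{sec:thick}, we bound the number of triangles up to an additive constant, and in Section \ref{sec:extremal}, we prove the three theorems above.

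\section{Preliminaries}\label{sec:prelim}

A \emph{configuration} is a subset $E$ of a finite vector space over $\F_2$ with $0\in E$. It represents the simple binary matroid on $E-\{0\}$, and its \emph{rank} is the dimension of its span $\spn E$. For a subspace $Z$, we write $E/Z$ for the image of $E$ modulo $Z$, and we abbreviate $E/\spn x$ to $E/x$. We give vectors and subspaces the same names as their images. A \emph{minor} of $E$ is a configuration linearly isomorphic to a subset of $E/Z$, where $Z$ is spanned by elements of $E$. Since binary matroids are uniquely representable, this agrees with the usual notion for simple minors. Two subspaces \emph{meet} if their intersection is nonzero.

For a nonzero $e\in E$, a \emph{coset of $e$ in $E$} is a subset $\{a,a+e\}$ of $E$. Let $d(e)=d_E(e)$ be the number of these. Thus $e$ is in $d(e)-1$ triangles, and $|E/e|=|E|-d(e)$. A \emph{line} is a $2$-dimensional subspace $L$ spanned by elements of $E$, and $c(L)$ is the number of cosets of $L$ contained in $E$. Two cosets of $e$ have the same image in $E/x$ exactly when their union is a coset of $\spn{e,x}$. Hence, for distinct nonzero $e,x\in E$,
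\begin{equation}\label{eq:loss}
d_{E/x}(e)\geq d_E(e)-c(\spn{e,x}).
\end{equation}

For a finite set $V$ of \emph{vertices}, let $\Ev(V)$ be the vector space of even subsets of $V$. The \emph{weight} of a vector is its size, and an \emph{edge} $uv$ is a vector of weight $2$. The \emph{clique} $K(V)$ consists of $\emptyset$ and all the edges. A configuration has a \emph{spanning clique} if, up to isomorphism, $K(V)\subseteq E\subseteq\Ev(V)$. In that case, a surjection $\varphi\colon V\to V'$ induces a linear map $\Ev(V)\to\Ev(V')$ whose kernel is spanned by edges, so $\varphi(E)$ is a minor of $E$.

\begin{definition}
Let $G_t(n)=\F_2^t\times K(V)$, where $|V|=n-t+1$. Its \emph{kernel} is $\F_2^t\times\{\emptyset\}$, and we call $(y,uv)$ an \emph{edge} with ends $u$ and $v$. For $m\geq5$, let $H_t(m)=\F_2^t\times(K(V)/\spn S)$, where $|V|=m$ and $S$ is a set of four vertices.
\end{definition}

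The configuration $H_t(m)$ has rank $t+m-2$ and $2^t(\binom m2-2)$ elements, counting $0$. An edge $e$ of $G_t(n)$ has $d(e)=2^t(n-t)$, and its cosets cover the kernel and all the edges that share an end with $e$.

\begin{lemma}\label{lem:GH}
\leavevmode
\begin{itemize}
\item[(i)] $H_t(m)$ is isomorphic to a subset of $G_{t+1}(t+m-2)$.
\item[(ii)] $H_t(m)$ has a $\PG(t+2,2)$-minor, and $H_t(6)$ has an $\AG(t+3,2)$-minor.
\item[(iii)] $G_t(n)$ has neither of these geometries as a minor.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\{u_1,u_2,u_3,u_4\}$. Modulo $S$, we have $u_1u_2=u_3u_4$, and factoring out this vector leaves a clique on $m-2$ vertices. This gives (i). Counting shows that $H_t(5)$ is $\PG(t+2,2)$, and it is a minor of $H_t(m)$. In $H_t(6)$, the $2^{t+3}$ vectors lying over the edges between $S$ and $V-S$ form $\AG(t+3,2)$. This gives (ii). Every minor of $G_t(n)$ becomes graphic after factoring out some subspace of dimension at most $t$. Every such quotient of either geometry contains $\PG(2,2)$ or $\AG(3,2)$, so (iii) holds.
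\end{proof}

A \emph{separation} of $E$ is a pair $(U_1,U_2)$ of proper subspaces of $\spn E$ whose union contains $E$. Its \emph{order} is $\dim(U_1\cap U_2)$. We call $E$ \emph{$k$-connected} if it has no separation of order at most $k$; the corresponding matroid is then vertically $(k+1)$-connected. We need the binary cases of two known theorems.

\begin{theorem}[Geelen and Whittle \cite{gw03}]\label{thm:GW}
For every $p$, there is a constant $c_p$ such that every simple binary matroid $M$ with $|M|>c_p\,r(M)$ has an $M(K_p)$-minor.
\end{theorem}

\begin{theorem}[Geelen and Nelson \cite{gn15}]\label{thm:GN}
For all positive integers $k$ and $p>k+2$, there is an integer $p'$ with the following property. If $M$ is a vertically $(k+1)$-connected binary matroid with an $M(K_{p'})$-minor and $X\subseteq E(M)$ has rank at most $k$, then $M$ has a minor $N$ with a spanning $M(K_p)$-restriction such that $X\subseteq E(N)$ and $N|X=M|X$.
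\end{theorem}

We apply Theorem \ref{thm:GN} to a subspace $W$ of dimension at most $k$ that is spanned by elements of $E$. It gives a subspace $Z$, spanned by elements of $E$, such that $Z\cap W=0$ and $E/Z$ has a spanning clique on $p$ vertices.

\begin{notation}
From now on, $t\geq0$ and $m\geq5$ are fixed, $\alpha=2^t$, and $H=H_t(m)$. A configuration is \emph{$H$-free} if it has no $H$-minor. All constants may depend on $t$ and $m$. We let $R=\binom{2^{t+m-2}-1}{2}$.
\end{notation}

\section{Spanning Cliques}\label{sec:cliques}

In this section, we describe the $H$-free configurations with a spanning clique. We begin with the basic forbidden pattern of columns.

\begin{lemma}\label{lem:private}
Let $K(V)\subseteq E\subseteq\Ev(V)$. If $E$ has $R$ elements, each containing three vertices that lie in none of the others, then $E$ has an $H$-minor.
\end{lemma}

\begin{proof}
Regard $P=\F_2^{t+m-2}$ as a set of vertices, and match the $R$ elements with the pairs $\{a,b\}$ of distinct nonzero vectors of $P$. Let $\varphi\colon V\to P$ send the three given vertices of each element to $a$, $b$, and $a+b$, and send all other vertices to $0$. As the elements have even weight, $\varphi(E)$ contains every set $\{0,a,b,a+b\}$. Modulo these sets, an even subset of $P$ with sum $a$ is congruent to $\{0\}+\{a\}$. So they span the kernel of the summation map $\Ev(P)\to P$, which maps $K(P)$ onto $P$. Thus $P$ is a minor of $E$, and it contains a copy of $H$.
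\end{proof}

Next we treat columns of bounded weight.

\begin{lemma}\label{lem:short}
For every $w$, there are integers $\nu(w)$ and $\beta(w)$ with the following property. Let $K(V)\subseteq E\subseteq\Ev(V)$, where every element of $E$ has weight at most $w$. Suppose that $E\cap\Ev(V')$ is $H$-free whenever $V'\subseteq V$ and $|V'|\leq\nu(w)$. Then there are a nonempty set $V_0$ of at most $\beta(w)$ vertices and a subspace $\Lambda$ of $\Ev(V_0)$ such that
\begin{itemize}
\item[(i)] every $e\in E$ has at most two vertices outside $V_0$, and if it has exactly two, then $e\cap V_0\in\Lambda$;
\item[(ii)] $\dim\Lambda\leq t$; and
\item[(iii)] if $\dim\Lambda=t$ and $|V|>\beta(w)$, then $\Lambda$ is spanned by edges and $E\subseteq\Lambda+K(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $H$-minor constructed below uses a number of vertices bounded in terms of $w$, and we take $\nu(w)$ larger than these bounds.

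Choose a longest sequence of elements in which each term has three \emph{marked} vertices lying in no earlier term. Join two terms if the later one contains a marked vertex of the earlier one. Each term is joined to at most $w$ earlier terms, so among any $R(w+1)$ terms there are $R$ no two of which are joined. This is impossible by Lemma \ref{lem:private}, so the sequence has fewer than $R(w+1)$ terms. Hence there is a nonempty set $V_1$ of at most $Rw(w+1)$ vertices such that every element has at most two vertices outside $V_1$.

Let $p=Rw(w+1)+w+m$, and let $\kappa$ be a constant that is large compared with $p$ and $t$. Call $y\in\Ev(V_1)$ \emph{popular} if there are $\kappa$ disjoint edges $uv$ outside $V_1$ with $y+uv\in E$. If $y$ is not popular, then fewer than $2\kappa$ vertices cover all such edges. Let $V_0$ be the union of $V_1$ and these covers, and let $\Lambda$ be the span of the popular vectors. Then $|V_0|$ is bounded in terms of $w$, and (i) holds.

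We make the following claim. \emph{If $\Lambda'$ is spanned by at most $t+1$ popular vectors, and $V_1\subseteq V_2\subseteq V$ with $|V_2|\leq p$, then $(E\cap\Ev(V_2))\cup(\Lambda'+K(V_2))$ is $H$-free.}

To see this, take a nonzero $y\in\Lambda'$ and vertices $u,v\in V_2$, possibly equal. Write $y=y_1+\dots+y_i$, where $i\leq t+1$ and the $y_j$ are popular. Choose disjoint edges $a_jb_j$ outside $V_2$ with $y_j+a_jb_j\in E$, and contract
\[ua_1,\quad y_1+a_1b_1,\quad b_1a_2,\quad\dots,\quad y_i+a_ib_i.\]
The edge $b_iv$ becomes $y+\{u\}+\{v\}$. As $\kappa$ is large, we can do this for all $y$, $u$, and $v$ at once, using new vertices each time. Each contracted element has a vertex outside $V_2$ that is in no earlier one, so their span does not meet $\Ev(V_2)$. Thus the configuration in the claim is a minor of a restriction of $E$ to boundedly many vertices, and the claim follows.

If $\dim\Lambda>t$, take $\Lambda'$ of dimension $t+1$ and a set $T$ of $m-2$ vertices outside $V_1$. Then $\Lambda'+K(T)\cong G_{t+1}(t+m-2)$, contradicting the claim and Lemma \ref{lem:GH}(i). So (ii) holds.

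Now suppose that $\dim\Lambda=t$ and that $|V|>p$. Call vertices $u$ and $v$ \emph{equivalent} if $\{u\}+\{v\}\in\Lambda$. If (iii) fails, then one of the following cases occurs.
\begin{enumerate}
\item $\Lambda$ is not spanned by edges. Then it contains a nonempty set of pairwise inequivalent vertices. Let $S$ be a minimal such set, and let $e=\emptyset$. We have $|S|\geq4$ and $\Ev(S)\cap\Lambda=\{\emptyset,S\}$.
\item $\Lambda$ is spanned by edges, but some $e\in E$ is not in $\Lambda+K(V)$. Then $e+\Lambda$ contains a set $S$ of at least four pairwise inequivalent vertices, and $\Ev(S)\cap\Lambda=\{\emptyset\}$.
\end{enumerate}
Choose a set $T$ of $m-4$ vertices outside $V_1\cup e$ and a set $S'\subset S$ with $|S'|=|S|-3$. Apply the claim with $V_2=V_1\cup e\cup T$, and contract $e$ and the edges within $S'$. In both cases, the span of the contracted elements does not meet $\Lambda$. Modulo this span and $\Lambda$, the clique $K(S\cup T)$ becomes a clique on $m$ vertices with one set of four vertices factored out. So $\Lambda+K(S\cup T)$ becomes $H$, a contradiction.
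\end{proof}

Columns of large weight can be replaced by short columns on new vertices. Let $q=2t+4$.

\begin{lemma}\label{lem:long}
Let $Z$ be a subspace of $\Ev(V)$ with basis $z_1,\dots,z_j$, and let $\emptyset\neq V'\subseteq V$. Let $V''$ be the union of disjoint sets $s_1,\dots,s_j$, each consisting of $q$ new vertices. If every nonzero vector of $Z$ has weight more than $|V'|+j(|V'|+jq)$, then there is a surjection $\varphi\colon V\to V'\cup V''$ that fixes $V'$ pointwise and has $\varphi(z_i)=s_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $v_0\in V'$. By the weight condition, we can greedily choose, for each $u\in(V'\cup V'')-\{v_0\}$, a set $B_u$ of $j$ vertices of $V-V'$ such that these sets are disjoint and $Z$ projects isomorphically onto each $\F_2^{B_u}$. Every linear functional on $Z$ is then $z\mapsto|z\cap B|\bmod 2$ for some $B\subseteq B_u$. So we can send a subset of $B_u$ to $u$ in such a way that $\varphi(z_i)$ and $s_i$ agree at $u$ for all $i$. Send the remaining vertices of $V-V'$ to $v_0$. As $\varphi(z_i)$ and $s_i$ are even, they also agree at $v_0$. Each vertex of $V''$ lies in some $s_i$, so $\varphi$ is surjective.
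\end{proof}

The next lemma is all that we will need from this section.

\begin{lemma}\label{lem:structure}
There is an integer $b$ such that, for every $H$-free configuration $E$ of rank $n$ with a spanning clique, some subspace $U$ of dimension at most $b$ has the following properties.
\begin{itemize}
\item[(i)] Every line $L$ that does not meet $U$ has $c(L)\leq\alpha$.
\item[(ii)] If $d(e)>\alpha n/2+b$ for some $e\in E-U$, then $E$ is isomorphic to a subset of $G_t(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K(V)\subseteq E\subseteq\Ev(V)$. Choose $w_R>1+R(1+Rq)$. For $j=R-1,\dots,0$ in turn, let $\nu_j=\nu(w_{j+1}+Rq)$ and choose
\[w_j>3w_{j+1}+\nu_j+R(\nu_j+Rq).\]
Take the largest $j\leq R$ for which $E$ has independent elements $z_1,\dots,z_j$ such that every nonzero vector of their span $Z$ has weight at least $w_j$. By Lemmas \ref{lem:long} and \ref{lem:private}, we have $j<R$.

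By maximality, each $e\in E$ can be written as $z(e)+s(e)$, where $z(e)\in Z$ and $s(e)$ has weight less than $w_{j+1}$. Since $w_j>3w_{j+1}$, this expression is unique, and it is additive whenever $e$, $e'$, and $e+e'$ all lie in $E$. Take $s_1,\dots,s_j$ and $V''$ as in Lemma \ref{lem:long}, let $\iota$ be the linear map on $Z$ with $\iota(z_i)=s_i$, and set
\[e^\sharp=s(e)+\iota(z(e)),\qquad E^\sharp=\{e^\sharp:e\in E\}\cup K(V\cup V'').\]
The map $e\mapsto e^\sharp$ is injective and preserves sums within $E$. By Lemma \ref{lem:long}, if $V'$ is a nonempty set of at most $\nu_j$ vertices of $V$, then $E^\sharp\cap\Ev(V'\cup V'')$ is a minor of $E$. So Lemma \ref{lem:short} applies to $E^\sharp$ and gives $V_0$ and $\Lambda$. Let $U=Z+\Ev(V_0\cap V)$.

Identifying all of $V_0$ to a single vertex $v_0$ maps $E^\sharp$ into a clique $K$. An edge of $K$ that avoids $v_0$ has at most $|\Lambda|$ preimages in $E^\sharp$, and every element of $K$ has at most $2^{|V_0|}$. Write $\bar e$ for the image of $e^\sharp$. If $\bar e=\emptyset$, then $e\in U$, and if $\bar e=\bar x$, then $e+x\in U$.

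Let $L=\spn{e,x}$ be a line that does not meet $U$, so that $\bar e$ and $\bar x$ are distinct edges. Exactly one coset of $\spn{\bar e,\bar x}$ lies in $K$. It consists of $\emptyset$ and a triangle if the two edges are adjacent, and of the four edges joining them otherwise. In either case, it contains an edge avoiding $v_0$. Every coset of $L$ in $E$ maps onto this coset, so it contains one of the preimages of that edge. Hence $c(L)\leq|\Lambda|\leq\alpha$, proving (i).

Similarly, let $e\in E-U$. There are $n+O(1)$ cosets of $\bar e$ in $K$, and all but at most two of them contain an edge avoiding $v_0$. Thus $d(e)\leq|\Lambda|n+O(1)$. For a suitable $b$, the hypothesis of (ii) therefore forces $\dim\Lambda=t$ and forces $n$ to be large. By Lemma \ref{lem:short}(iii), $\Lambda$ is spanned by $t$ edges and $E^\sharp\subseteq\Lambda+K(V\cup V'')$. In particular, every element of $E^\sharp$ has weight at most $2t+2$. As $z_1^\sharp$ would have weight $2t+4$, we have $j=0$. So $E=E^\sharp\subseteq\Lambda+K(V)\cong G_t(n)$.
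\end{proof}

\section{Thick Lines}\label{sec:thick}

By \eqref{eq:loss}, a contraction lowers $d(e)$ by at most $\alpha$ unless it involves a line of the following kind.

\begin{definition}
A line $L$ is \emph{thick} if $c(L)>\alpha$. A \emph{witness} for a thick line $L$ is the span of $L$ and $\alpha+1$ of its cosets in $E$.
\end{definition}

A witness is spanned by elements of $E$ and has dimension at most $\alpha+3$. If a subspace $Z$ does not meet a witness for $L$, then $L$ is thick in $E/Z$. Lines are \emph{independent} if their sum is direct. With $b$ as in Lemma \ref{lem:structure}, we fix
\[h=b+1,\qquad s=2h+t+1,\qquad k=h(\alpha+3)+s,\qquad a=2h+3k.\]

\begin{lemma}\label{lem:few}
There is an integer $p_*$ such that no $k$-connected $H$-free configuration with an $M(K_{p_*})$-minor has $h$ independent thick lines.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:GN} to the sum of witnesses for $h$ such lines. We obtain an $H$-free configuration with a spanning clique and $h$ independent thick lines. By Lemma \ref{lem:structure}(i), they all meet $U$, which is impossible since $\dim U<h$.
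\end{proof}

\begin{definition}
Let $E$ be a configuration of positive rank, and let $X$ be a subspace of $\spn E$. We say that $E$ is \emph{$(X,\Delta)$-rich} if $E-X$ spans $\spn E$ and $d(e)\geq\Delta$ for all $e\in E-X$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $E$ be $(X,\Delta)$-rich.
\begin{itemize}
\item[(i)] If $X\subseteq X'\subseteq\spn E$ and $|X'|<\Delta$, then $E$ is $(X',\Delta)$-rich.
\item[(ii)] Suppose that $2|X|<\Delta$ and that every thick line meets $X$. If $x\in E-X$, then $d_{E/x}(e)\geq d_E(e)-\alpha$ for all $e\in E-(X+\spn x)$, and $E/x$ is $(X,\Delta-\alpha)$-rich.
\item[(iii)] Let $(U_1,U_2)$ be a separation, and let $X_1=(X\cap U_1)+(U_1\cap U_2)$. If $|X_1|<\Delta$, then some subset of $E\cap U_1$ is $(X',\Delta)$-rich for some $X'\subseteq X_1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), each $e\in E-X$ has a coset in $E$ disjoint from $X'$, so it is a sum of two elements of $E-X'$. In (ii), the line $\spn{e,x}$ does not meet $X$, so it is not thick. Now use \eqref{eq:loss}, and apply (i) with $X'=X+\spn x$.

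For (iii), note that if $e\in E-U_2$, then every coset of $e$ in $E$ has a member outside $U_2$ and so lies in $U_1$. Since $E-X$ spans, there is such an $e$ outside $X$. Hence $|E\cap U_1|\geq2\Delta$, and the set $A=(E\cap U_1)-X_1$ is nonempty. Each $e\in A$ lies outside $X\cup U_2$. Each of its cosets in $E$ lies in $U_1$ and has a member in $A$, so it lies in $\spn A$. Thus $E\cap\spn A$ is $(X_1\cap\spn A,\Delta)$-rich.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $p$ be given, and let $n$ be sufficiently large. If $E$ has rank $n$ and is $(X,n/2)$-rich with $\dim X\leq a+2h$, then $E$ has an $M(K_p)$-minor.
\end{lemma}

\begin{proof}
Select each element of $E$ independently with probability $\theta=n^{-1/4}$. Each $e\in E-X$ is the sum of each of at least $n/2-1$ disjoint pairs of elements. So it is outside the span of the selected set with probability at most $(1-\theta^2)^{n/2-1}$. Taking expectations,
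\[n\leq\dim X+|E|\bigl(\theta+(1-\theta^2)^{n/2-1}\bigr).\]
Hence $|E|/n\to\infty$, and Theorem \ref{thm:GW} applies.
\end{proof}

We can now bound $d$ up to an additive constant. This will supply the connectivity needed in Section \ref{sec:extremal}.

\begin{lemma}\label{lem:approx}
There is an integer $D$ such that no $H$-free configuration of rank $n$ is $(X,\alpha n+D)$-rich with $\dim X\leq a$.
\end{lemma}

\begin{proof}
Let $D$ be large, and suppose otherwise. Consider all tuples $(E,X_0,L_1,\dots,L_j)$ in which $E$ is $H$-free of some rank $n$, the subspace $X_0$ has dimension at most $a$, the $L_i$ are independent thick lines with $0\leq j\leq h$, and $E$ is $(X,\alpha n+D)$-rich for $X=X_0+L_1+\dots+L_j$. Choose one with $n$ minimum and, subject to this, with $j$ maximum. Since $2^n\geq|E|\geq2D$, the rank $n$ is as large as we wish.

Suppose that $(U_1,U_2)$ is a separation of order at most $k$. Then
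\[\dim(X\cap U_1)+\dim(X\cap U_2)\leq\dim X+k\leq a+2h+k=2(a-k),\]
so we may assume that $\dim(X\cap U_1)\leq a-k$. The subspace $X_1$ of Lemma \ref{lem:rich}(iii) then has dimension at most $a$, and that lemma gives a tuple of smaller rank with $j=0$. So $E$ is $k$-connected.

By Lemmas \ref{lem:clique} and \ref{lem:few}, we have $j<h$. By the maximality of $j$ and Lemma \ref{lem:rich}(i), every thick line meets $L_1+\dots+L_j$. Choose $x\in E$ outside the sum of $X$ and witnesses for the $L_i$. In $E/x$, the $L_i$ are still independent and thick. By Lemma \ref{lem:rich}(ii), $E/x$ is $(X,\alpha(n-1)+D)$-rich. This contradicts the minimality of $n$.
\end{proof}

\section{The Extremal Matroids}\label{sec:extremal}

We prove Theorem \ref{thm:triangles} by contracting to a spanning clique. The next two lemmas handle the end of this process and a single step of it. In both, $n$ is sufficiently large, $E$ is an $H$-free configuration of rank $n$, and $E$ is $(X,\alpha(n-t))$-rich for a subspace $X$ spanned by at most $2h$ elements of $E$.

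\begin{lemma}\label{lem:end}
If $E$ has a spanning clique, then $E\cong G_t(n)$.
\end{lemma}

\begin{proof}
Some element of $E$ lies outside $U+X$, where $U$ is given by Lemma \ref{lem:structure}. By part (ii) of that lemma, we may assume that $E\subseteq G_t(n)$. If $e\in E-X$ is an edge, then $d(e)\geq\alpha(n-t)$ implies that $E$ contains the kernel and every edge sharing an end with $e$. The elements spanning $X$ have at most $4h$ ends in all. Let $u$ be any other vertex. As $E$ spans, it has an edge at $u$, and no edge at $u$ lies in $X$. So $E$ contains all the edges at $u$. Applying the same observation to these edges gives $E=G_t(n)$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that every thick line meets $X$, and let $x\in E-X$. If $d(x)=\alpha(n-t)$ and $E/x\cong G_t(n-1)$, then $E\cong G_t(n)$.
\end{lemma}

\begin{proof}
Identify $E/x$ with $G=\F_2^t\times K(V)$, where $|V|=n-t$. Let $B$ be the set of elements of $G$ with two preimages in $E$, so $|B|=\alpha|V|$. Let $V_0$ be the set of ends of the images of the elements spanning $X$.

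Let $e\in E$ be an element whose image $\bar e$ is an edge with an end outside $V_0$. Then $e\notin X+\spn x$. Each of the $\alpha(|V|-1)$ cosets of $\bar e$ in $G$ is the image of at most two cosets of $e$ in $E$. It is the image of two exactly when it lies in $B$, and this happens $c(\spn{e,x})\leq\alpha$ times. Since $d(e)\geq\alpha|V|$, we deduce that
\begin{itemize}
\item[(a)] every coset of $\bar e$ in $G$ is the image of a coset of $e$ in $E$, and
\item[(b)] exactly $\alpha$ cosets of $\bar e$ lie in $B$.
\end{itemize}

By (b), at least $\alpha^2\binom{|V|}2-O(1)$ pairs of elements of $B$ have an edge as their sum. So all but $O(n)$ of the pairs from $B$ consist of two edges with a common end. Some edge in $B$ therefore shares an end with all but $O(1)$ members of $B$, and one of its ends, say $v$, is an end of at least $|B|/2-O(1)$ members. An edge not at $v$ shares an end with at most $2\alpha$ of these. Hence only $O(1)$ edges in $B$ are not at $v$.

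Choose a vertex $u\notin V_0\cup\{v\}$ that is an end of none of those $O(1)$ edges. Every edge in $B$ at $u$ then has $v$ as its other end. For $w\notin\{u,v\}$, the only cosets of $(0,uw)$ that can lie in $B$ are the $\alpha$ sets $\{(y,uv),(y,wv)\}$. The only cosets of $(0,uv)$ that can lie in $B$ are the $\alpha$ sets $\{(y,\emptyset),(y,uv)\}$. By (b) and the size of $B$, it follows that $B$ consists precisely of the kernel and the edges at $v$.

For distinct $w,w'\in V-\{v\}$, let $e_{ww'}$ be the unique preimage of $(0,ww')$ in $E$. By (a), $e_{uw}+e_{uw'}=e_{ww'}$ whenever $u\notin\{w,w'\}$. Let $g_u$ be a preimage of $(0,uv)$, let $g_w=g_u+e_{uw}$ for $w\notin\{u,v\}$, and let $y_1,\dots,y_t$ be preimages of a basis of the kernel. The vectors $x$, $y_i$, and $g_w$ (for $w\neq v$) lie in $E$ and form a basis of $\spn E$. We have $g_w+g_{w'}=e_{ww'}$. Every other sum of two of these vectors maps into $B$, so it also lies in $E$. Thus $E$ has a spanning clique, and Lemma \ref{lem:end} applies.
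\end{proof}

With these lemmas in hand, we turn to the main results.

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
Choose integers $p_{h+s}<\dots<p_1<p_0$ as follows. First, $p_{h+s}$ is at least $p_*$ and is large compared with all the constants so far. Then $p_i$ is chosen so that Theorem \ref{thm:GN} holds with $p=p_{i+1}$ and $p'=p_i$.

A \emph{state} consists of an $H$-free configuration $E$ of some rank $n$, independent thick lines $L_1,\dots,L_j$ with sum $X$, and linearly independent elements $f_1,\dots,f_i$ of $E$, where $0\leq j\leq h$ and $0\leq i\leq s$, such that
\begin{enumerate}
\item $E$ is $(X,\alpha(n-t))$-rich;
\item $d(f)>\alpha(n-t)$ for each $f\in\{f_1,\dots,f_i\}-X$;
\item either $i=s$ or $E\not\cong G_t(n)$; and
\item $E$ has an $M(K_{p_{i+j}})$-minor.
\end{enumerate}
By Lemma \ref{lem:clique}, a counterexample to the theorem of sufficiently large rank is a state with $i=j=0$. So it suffices to show that there are no states. Suppose otherwise, and choose one with $i+j$ maximum.

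Suppose that $(U_1,U_2)$ is a separation of $E$ of order at most $k$. We may assume that $\dim U_1\leq(n+k)/2$. Lemma \ref{lem:rich}(iii) gives an $H$-free configuration of rank at most $(n+k)/2$ that is $(X',\alpha(n-t))$-rich with $\dim X'\leq2h+k$. As $n$ is large by (4), this contradicts Lemma \ref{lem:approx}. So $E$ is $k$-connected, and $j<h$ by Lemma \ref{lem:few}.

Let $W$ be the span of $f_1,\dots,f_i$ and witnesses for $L_1,\dots,L_j$. Then $\dim W\leq k$. By Theorem \ref{thm:GN}, there are independent elements $x_1,\dots,x_r$ of $E$, whose span does not meet $W$, such that $E/\spn{x_1,\dots,x_r}$ has a spanning clique on $p_{i+j+1}$ vertices. For $0\leq l\leq r$, let $E_l=E/\spn{x_1,\dots,x_l}$ and $n_l=n-l$. Each $E_l$ has an $M(K_{p_{i+j+1}})$-minor. Moreover, in $E_l$ the lines $L_1,\dots,L_j$ remain independent and thick, and $f_1,\dots,f_i$ remain independent.

We show by induction that each $E_l$ satisfies (1)--(3). Suppose that $E_l$ does, where $l<r$, and let $x=x_{l+1}$. Every thick line of $E_l$ meets $X$. Otherwise, by Lemma \ref{lem:rich}(i), we could add that line as $L_{j+1}$ and obtain a state on $E_l$ with a larger value of $i+j$. Since $x\notin W$, Lemma \ref{lem:rich}(ii) now shows that $E_{l+1}$ satisfies (1) and (2).

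To verify (3), we may assume that $i<s$, so $E_l\not\cong G_t(n_l)$. If $d_{E_l}(x)>\alpha(n_l-t)$, then we could add $x$ as $f_{i+1}$, again contradicting maximality. Hence $d_{E_l}(x)=\alpha(n_l-t)$, and Lemma \ref{lem:split} implies that $E_{l+1}\not\cong G_t(n_{l+1})$. This completes the induction.

By Lemma \ref{lem:end}, we have $E_r\cong G_t(n_r)$, so $i=s$ by (3). Since $s>2h+t$, some $f\in\{f_1,\dots,f_s\}$ lies outside the sum of $X$ and the kernel. Then $f$ is an edge, so $d_{E_r}(f)=\alpha(n_r-t)$. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unavoidable}]
Let $g(n)=|G_t(n)|=\alpha\bigl(\binom{n-t+1}2+1\bigr)$, where the zero vector is counted. Then $g(n)-g(n-1)=\alpha(n-t)$. Let $g(n)+\gamma(n)$ be the largest size of an $H$-free configuration of rank $n$. By Lemma \ref{lem:GH}, $G_t(n)$ is $H$-free, so $\gamma(n)\geq0$.

Suppose that $n$ is large and $\gamma(n)>0$. By Theorem \ref{thm:triangles}, a largest $H$-free configuration of rank $n$ has a nonzero element $e$ with $d(e)<\alpha(n-t)$. Contracting $e$ shows that $\gamma(n)<\gamma(n-1)$. Therefore $\gamma(n)=0$ for all sufficiently large $n$, which is the required bound.

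Finally, let $n$ be large, and let $E$ be $H$-free of rank $n$ with $|E|=g(n)$. Every nonzero $e\in E$ satisfies
\[d(e)=|E|-|E/e|\geq g(n)-g(n-1)=\alpha(n-t).\]
So $E\cong G_t(n)$ by Theorem \ref{thm:triangles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
By Lemma \ref{lem:GH}, a binary matroid with no $N$-minor has no $H_t(6)$-minor, and $G_t(n)$ has no $N$-minor. Apply Theorem \ref{thm:unavoidable} with $m=6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cgovz} B. Clark, K. Grace, J. Oxley, and S. H. M. van Zwam, On the highly connected dyadic, near-regular, and sixth-root-of-unity matroids, arXiv preprint (2019).

\bibitem{ggw15} J. Geelen, B. Gerards, and G. Whittle, The highly connected matroids in minor-closed classes, \emph{Ann. Comb.} 19 (2015).

\bibitem{gkw09} J. Geelen, J. P. S. Kung, and G. Whittle, Growth rates of minor-closed classes of matroids, \emph{J. Combin. Theory Ser. B} 99 (2009).

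\bibitem{gn15} J. Geelen and P. Nelson, Matroids denser than a clique, \emph{J. Combin. Theory Ser. B} 114 (2015).

\bibitem{gn17} J. Geelen and P. Nelson, The structure of matroids with a spanning clique or projective geometry, \emph{J. Combin. Theory Ser. B} 127 (2017).

\bibitem{gnw24} J. Geelen, P. Nelson, and Z. Walsh, Excluding a line from complex-representable matroids, \emph{Mem. Amer. Math. Soc.} (2024).

\bibitem{gw03} J. Geelen and G. Whittle, Cliques in dense $\mathrm{GF}(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 87 (2003).

\bibitem{gvz18} K. Grace and S. H. M. van Zwam, On perturbations of highly connected dyadic matroids, \emph{Ann. Comb.} 22 (2018).

\bibitem{h57} I. Heller, On linear systems with integral valued solutions, \emph{Pacific J. Math.} 7 (1957).

\bibitem{kmpr14} J. P. S. Kung, D. Mayhew, I. Pivotto, and G. F. Royle, Maximum size binary matroids with no $\AG(3,2)$-minor are graphic, \emph{SIAM J. Discrete Math.} 28 (2014).

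\bibitem{nw} P. Nelson and Z. Walsh, The extremal function for geometry minors of matroids over prime fields, \emph{Discrete Math.} 345 (2022).

\bibitem{o11} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{w26} Z. Walsh, Matroids from gain graphs over quotient groups, arXiv:2602.23066 (2026).

\end{thebibliography}

\end{document}
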